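\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the Tasaka--Yamamoto identities\\ for multiple zeta-star values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the three product identities
of Tasaka and Yamamoto for multiple zeta-star values of one-two-three indices.
After a change of coordinates in Yamamoto's integral expression, they become
the three parity cases of one identity $Z(a)Z(b)=Z(a,b)+Z(b,a)$,
which is proved by cutting a polytope in two.
The same cut gives the extensions due to Tasaka and Yamamoto
and to Chen, Eie and Ong.
\end{abstract}

\section{Introduction}
By an index we mean a tuple $(k_1,\ldots,k_d)$ of positive integers
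with $k_1\geq 2$. Its multiple zeta-star value (MZSV) is the real number
\[\zeta^\star(k_1,\ldots,k_d)=\sum_{p_1\geq\cdots\geq p_d\geq 1}
\frac{1}{p_1^{k_1}\cdots p_d^{k_d}}.\]
We write $\{c\}^n$ for $n$ consecutive entries equal to $c$.
The subject of this paper is the following theorem, conjectured by Kaneko
and proved by Tasaka and Yamamoto.

\begin{theorem}[{\cite[Theorem 1.1]{TY}}]\label{thm:main}
Let $m,n\geq 1$ be integers. Then
\begin{align}
\label{eq:main1}
&\zeta^\star(\{2\}^m,1)\,\zeta^\star(\{2\}^n,1)
=\zeta^\star(\{2\}^m,1,\{2\}^n,1)+\zeta^\star(\{2\}^n,1,\{2\}^m,1),\\
\label{eq:main2}
&\zeta^\star(\{2\}^m,1)\,\zeta^\star(\{2\}^n)
=\zeta^\star(\{2\}^m,1,\{2\}^n)+\zeta^\star(\{2\}^{n-1},3,\{2\}^m),\\
\label{eq:main3}
&\zeta^\star(\{2\}^m)\,\zeta^\star(\{2\}^n)
=\zeta^\star(\{2\}^{m-1},3,\{2\}^{n-1},1)
+\zeta^\star(\{2\}^{n-1},3,\{2\}^{m-1},1).
\end{align}
\end{theorem}

Section 2 contains our proof in full.
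Before giving it, we describe the idea and its relation to earlier work.

\bigskip

Let $a_1,\ldots,a_r$ be positive integers with sum $N$.
Divide the coordinates $t_1,\ldots,t_N$ of the cube $(0,1)^N$ into
consecutive blocks of lengths $a_1,\ldots,a_r$.
Let $D(a_1,\ldots,a_r)$ be the set of points of the cube such that,
for $1\leq i<N$,
\[\begin{cases}
t_i+t_{i+1}>1 & \text{if $t_i$ and $t_{i+1}$ lie in the same block},\\
t_i<t_{i+1} & \text{if they lie in different blocks},
\end{cases}\]
and put
\begin{equation}\label{eq:Z}
Z(a_1,\ldots,a_r)=\int_{D(a_1,\ldots,a_r)}
\frac{dt_1}{t_1}\cdots\frac{dt_N}{t_N}.
\end{equation}
Every MZSV is an integral of this form (Lemma \ref{lem:integral}),
and Theorem \ref{thm:main} translates into the single identity
\begin{equation}\label{eq:cut}
Z(a)\,Z(b)=Z(a,b)+Z(b,a)\qquad(a,b\geq 2).
\end{equation}
To prove \eqref{eq:cut}, one only has to ask which of two coordinates
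is the larger. With more blocks, the same question leads to the next result,
in which $Z$ of the empty tuple is $1$.

\begin{theorem}\label{thm:general}
Let $r\geq 1$, and let $a_1,\ldots,a_r$ be positive integers with
$a_1,a_r\geq 2$. Then
\begin{equation}\label{eq:general}
\sum_{k=0}^r(-1)^k\,Z(a_1,\ldots,a_k)\,Z(a_r,\ldots,a_{k+1})=0.
\end{equation}
\end{theorem}

This is proved in Section 3. It is not needed for Theorem \ref{thm:main},
but it shows that our method also covers the more general
\cite[Theorem 3.1]{TY}.

\bigskip

We know of three earlier approaches to these identities.
The original one \cite{TY} consists of two separate arguments.
For \eqref{eq:main2}, matrix recursions for generating functions
convert truncated star sums into ordinary ones, after which one passes
to the limit and applies the duality of multiple zeta values.
For \eqref{eq:main1} and \eqref{eq:main3}, one introduces auxiliary sums
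containing a factor $1/(p+q)$ and proves a symmetry for them
by partial fractions and induction.

The second approach evaluates every term by (alternating) Euler sums
of depth at most two, and then uses the harmonic product.
Ohno and Zudilin \cite{OZ} had obtained \eqref{eq:main1} in this way.
The evaluations needed for all three identities follow from the binomial
identities of Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{HHT}
and of Zhao \cite{Zh}; they are cases of Zhao's generalized two-one formula,
for which see also \cite{HS}.

Thirdly, Chen, Eie and Ong \cite{CEO} proved an extension of
\eqref{eq:main2} by combining generating functions with a duality between
Schur multiple zeta values of hook and anti-hook type.
Their work is the closest to ours in method, since they split and reflect
Yamamoto's integrals to obtain relations among those auxiliary values.

The proof below treats the three identities at once, and it uses no
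generating function, auxiliary zeta value, duality theorem or evaluation
by Euler sums. Its only calculations are the integral of a monomial
and the sum of a geometric series.

\bigskip

The ingredients have the following sources.
Lemma \ref{lem:integral} is Yamamoto's integral expression
\cite[Corollary 1.3]{Y2} in different coordinates, and the successive
integration that proves it is his; we include it so that nothing has to be
quoted. Splitting such an integral by comparing two variables is also
in \cite[Proposition 2.3]{Y2}.
The decomposition of a word into alternating blocks is due to Charlton,
who applied it to MZSVs through Zhao's formula in \cite{C}.
Replacing every second coordinate $t$ by $1-t$ is a familiar device
in the study of alternating permutations (see \cite{E,S}).
Our contribution is the observation that, in these coordinates,
Theorem \ref{thm:main} is the dissection \eqref{eq:cut}.

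\section{On the identities \eqref{eq:main1}, \eqref{eq:main2}
and \eqref{eq:main3}}
This section first expresses MZSVs by the integrals \eqref{eq:Z},
and then deduces Theorem \ref{thm:main}.

To an index $(k_1,\ldots,k_d)$ we attach the word
\[w_1w_2\cdots w_N=yx^{k_1-1}\,yx^{k_2-1}\cdots yx^{k_d-1}\]
in two letters $x$ and $y$. Cutting between every two equal neighbouring
letters divides it into \emph{blocks}.
For instance, the index $(2,3,2)$ has the word $yxyx\,|\,xyx$,
with block lengths $(4,3)$.

\begin{lemma}\label{lem:integral}
If the index $(k_1,\ldots,k_d)$ has block lengths $(a_1,\ldots,a_r)$, then
\[\zeta^\star(k_1,\ldots,k_d)=Z(a_1,\ldots,a_r).\]
\end{lemma}

\begin{proof}
In \eqref{eq:Z}, put $t_i=u_i$ if $w_i=x$, and $t_i=1-u_i$ if $w_i=y$.
The condition on $t_i,t_{i+1}$ becomes $u_i<u_{i+1}$
if $w_iw_{i+1}$ is $xx$ or $yx$, and $u_i>u_{i+1}$ if it is $xy$ or $yy$.

Expand the first factor of the integrand as
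$1/(1-u_1)=\sum_{p_1\geq 1}u_1^{p_1-1}$, and integrate over
$u_1,u_2,\ldots,u_N$ in this order.
All terms are positive, so we may work term by term.
For $i<N$, write $u=u_i$ and $v=u_{i+1}$.
Integrating a monomial in $u$ and multiplying by the next factor
$1/t_{i+1}$ gives
\begin{alignat*}{2}
\frac{1}{v}\int_0^v u^{p-1}\,du&=\frac{1}{p}\,v^{p-1}
&\qquad&\text{if $w_{i+1}=x$},\\
\frac{1}{1-v}\int_v^1 u^{p-1}\,du&=\frac{1}{p}\sum_{q=1}^{p}v^{q-1}
&&\text{if $w_{i+1}=y$}.
\end{alignat*}
For $i=N$, the integral is $\int_0^1u^{p-1}\,du=1/p$.
Thus every integration divides by the current summation variable $p_j$,
and every further letter $y$ starts a new summation over
$1\leq p_{j+1}\leq p_j$.
The variable $p_j$ is current during the $k_j$ integrations belonging to
the subword $yx^{k_j-1}$. The result is therefore
$\sum_{p_1\geq\cdots\geq p_d\geq 1}p_1^{-k_1}\cdots p_d^{-k_d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
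The product $Z(a)Z(b)$ is the integral of
$\prod_i(ds_i/s_i)\prod_j(dt_j/t_j)$ over $(s,t)\in D(a)\times D(b)$.
Cut this domain along the null set $s_a=t_b$.
The conditions inside a block do not change when the block is read
backwards. Hence the part $s_a<t_b$ and the part $t_b<s_a$ are described by
\[(s_1,\ldots,s_a,t_b,\ldots,t_1)\in D(a,b)
\quad\text{and}\quad
(t_1,\ldots,t_b,s_a,\ldots,s_1)\in D(b,a),\]
respectively. This proves \eqref{eq:cut}.

It remains to read off the block lengths, for $m,n\geq 1$:
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{index}&\text{word}&\text{block lengths}\\ \hline
(\{2\}^m)&(yx)^m&(2m)\\
(\{2\}^m,1)&(yx)^my&(2m+1)\\
(\{2\}^m,1,\{2\}^n,1)&(yx)^my\,|\,(yx)^ny&(2m+1,2n+1)\\
(\{2\}^m,1,\{2\}^n)&(yx)^my\,|\,(yx)^n&(2m+1,2n)\\
(\{2\}^{n-1},3,\{2\}^m)&(yx)^n\,|\,(xy)^mx&(2n,2m+1)\\
(\{2\}^{m-1},3,\{2\}^{n-1},1)&(yx)^m\,|\,(xy)^n&(2m,2n)
\end{array}\]
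By Lemma \ref{lem:integral}, the cases $(a,b)=(2m+1,2n+1)$, $(2m+1,2n)$
and $(2m,2n)$ of \eqref{eq:cut} are \eqref{eq:main1}, \eqref{eq:main2}
and \eqref{eq:main3}.
\end{proof}

\section{On the identity \eqref{eq:general}}
This section is devoted to Theorem \ref{thm:general}.
A tuple $(a_1,\ldots,a_r)$ of positive integers with $a_1\geq 2$
is the tuple of block lengths of exactly one word beginning with $yx$,
hence of exactly one index.
By Lemma \ref{lem:integral}, each factor in \eqref{eq:general} is therefore
either $1$ or an MZSV, and in particular is finite.

We write out two special cases before the proof.
For the first, take integers $j_1,\ldots,j_r\geq 0$ and
$e_1,\ldots,e_{r-1}\in\{1,3\}$, and set $e_0=e_r=1$.
In the word of $(\{2\}^{j_1},e_1,\ldots,\{2\}^{j_r},e_r)$,
a block ends after each entry $1$, and after the second letter of each
entry $3$. The block lengths are thus
\[a_i=2j_i+\frac{e_{i-1}+e_i}{2}\qquad(1\leq i\leq r).\]
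Assume $a_1,a_r\geq 2$, which is the condition for the series below
to converge. Put $f_k=1$ if $e_k=1$, and $f_k=2$ if $e_k=3$. Then
\begin{alignat*}{2}
Z(a_1,\ldots,a_k)
&=\zeta^\star(\{2\}^{j_1},e_1,\ldots,e_{k-1},\{2\}^{j_k},f_k)
&\qquad&(k>0),\\
Z(a_r,\ldots,a_{k+1})
&=\zeta^\star(\{2\}^{j_r},e_{r-1},\ldots,e_{k+1},\{2\}^{j_{k+1}},f_k)
&&(k<r).
\end{alignat*}
With these values, \eqref{eq:general} is \cite[Theorem 3.1]{TY},
which in turn contains \cite[Theorem 1.2]{TY}.

For the second, take the tuple $(2m+1,\{1\}^{l-1},2n)$ with $l,m,n\geq 1$.
Then \eqref{eq:general} reads
\begin{align*}
\zeta^\star&(\{2\}^{n-1},l+2,\{2\}^m)
+(-1)^{l+1}\zeta^\star(\{2\}^m,\{1\}^l,\{2\}^n)\\
&=\sum_{k=1}^l(-1)^{k-1}\zeta^\star(\{2\}^m,\{1\}^k)\,
\zeta^\star(\{2\}^{n-1},l-k+2).
\end{align*}
This is the extension of \eqref{eq:main2} found in \cite{CEO},
where indices are written in the opposite order.

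\begin{proof}[Proof of Theorem \ref{thm:general}]
All integrals here are over $D(a_1)\times\cdots\times D(a_r)$,
with respect to $\prod_j dt_j/t_j$.
For $1\leq i<r$, let $\chi_i$ be $1$ where the last coordinate of the
$i$-th block is less than the first coordinate of the next block,
and $0$ elsewhere.
Reading the coordinates of the last $r-k$ blocks backwards,
and ignoring a null set, we find
\[Z(a_1,\ldots,a_k)\,Z(a_r,\ldots,a_{k+1})
=\int\prod_{0<i<k}\chi_i\prod_{k<i<r}(1-\chi_i)\qquad(0\leq k\leq r).\]
Put $E_0=E_{r+1}=0$ and
\[E_k=\int\prod_{0<i<k}\chi_i\prod_{k\leq i<r}(1-\chi_i)
\qquad(1\leq k\leq r).\]
The product of the two values of $Z$ above equals $E_k+E_{k+1}$.
For $k=0$ and $k=r$ this is the definition, and for $0<k<r$ it follows
on inserting $1=(1-\chi_k)+\chi_k$.
The non-negative quantities $E_k$ are therefore finite, and the left side
of \eqref{eq:general} is the telescoping sum
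$\sum_{k=0}^r(-1)^k(E_k+E_{k+1})=0$.
\end{proof}

\begin{remark}
Relations of the shape \eqref{eq:general} are known for the interpolated
values that appear on the other side of the two-one formula;
see \cite[Proposition 3.7 and \S 4]{Y1}.
The point of the argument above is that it reaches the relation for MZSVs
without passing through that formula.
\end{remark}

\end{document}
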